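\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathsf R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}

\title{The topological expansion of the arbitrary-$\beta$ two-matrix model exists for all confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the convergent $\beta$ two-matrix model has an asymptotic expansion to all orders in the topological regime, where $g_s\to0$ at fixed $\hbar$. This holds for arbitrary real confining polynomial potentials and for chains of any length, with no convexity, smallness or one-cut hypothesis. The coefficients are smooth in the couplings. The leading order is the minimum of a strictly convex action, the first correction is given by the determinant of its Hessian, and the resolvent is described by a quantum spectral curve with a non-polynomial wave function. For convex potentials we also prove the $1/N$ expansion at every fixed $\beta>0$.
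\end{abstract}

\tableofcontents

\section{Introduction: asymptotics of the two-matrix model}

Much of the interest of matrix integrals lies in their asymptotic expansions, whose coefficients count maps, compute string amplitudes and describe eigenvalue fluctuations. For one matrix, the existence of these expansions is well understood for every exponent $\beta$ \cite{BG}. The two-matrix model is richer, because its spectral curve can have any degree. For general $\beta$ it is also harder, because there is no determinantal formula for its angular integral.

Berg\`ere, Eynard, Marchal and Prats-Ferrer \cite{BEMP} derived the loop equations of this model. They solved them formally for $\beta\to\infty$ at fixed $N$, where the wave function is a polynomial. They described two other regimes, the topological regime and the large $N$ regime, and left them open, singling out the first for its role in string theory. They also identified the obstacle: the loop equations contain an unknown polynomial, and they do not say which one the integral selects.

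In this article we prove the expansion in the topological regime for all confining potentials, and we determine that polynomial. The same method gives the large $N$ regime for convex potentials.

\subsection{The model and its angular integral}

Let $\beta,T>0$; the hermitian case is $\beta=1$. The Dunkl operators are $D_i=\partial_{x_i}+\beta\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$, where $s_{ij}$ exchanges $x_i$ and $x_j$. They are skew-symmetric for the measure $|\Delta(X)|^{2\beta}dX$, where $\Delta$ is the Vandermonde determinant. The Dunkl kernel $E_\beta(X,Y)$ solves $D_iE_\beta=y_iE_\beta$ with $E_\beta(0,Y)=1$. It is symmetric in $X$ and $Y$, and $0<E_\beta\le e^{|X||Y|}$ for real arguments \cite{Ro}. The angular integral of \cite{BE,BEMP} is
\[
I_\beta(X,Y)=\frac1{N!}\sum_{\pi\in\mathfrak S_N}E_\beta\Big(X,\frac{N\beta}TY_\pi\Big).
\]
We consider the chain of $r$ matrices, the two-matrix model being $r=2$:
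\begin{equation}\label{Z}
Z=\int_{\R^{rN}}\prod_{a=1}^r dX_a\,|\Delta(X_a)|^{2\beta}e^{-\frac{N\beta}T\tr V_a(X_a)}\prod_{a=1}^{r-1}I_\beta(X_a,X_{a+1}).
\end{equation}
We normalize by the Gaussian integral $Z^0$ with potentials $V^0_a=x^2$ for $a<r$ and $V_r^0=x^2/2$.

\subsection{The two regimes}

As in \cite{BEMP}, put
\[
g_s=\frac T{N\sqrt\beta},\qquad \hbar=\frac TN\Big(1-\frac1\beta\Big).
\]
In the \emph{topological regime}, $g_s\to0$ with $T$ and $\hbar\ne0$ fixed. Since $\hbar<T/N$, this means $\hbar<0$, $N\to\infty$ and $\beta=(1+N|\hbar|/T)^{-1}$. Probabilists call it the high temperature regime. In the \emph{large $N$ regime}, $T$ and $\beta$ are fixed.

\subsection{Earlier work}

For one matrix, the topological regime was treated formally in \cite{CEM}. Dworaczek Guera \cite{Dw} proved all-order expansions of linear statistics for confining potentials, and of the partition function for bounded smooth perturbations of the quadratic potential. The case $r=1$ of our Theorem \ref{thm1} extends the latter to all confining polynomials.

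For coupled matrices at fixed $\beta$, the leading order is given by Matytsin's variational problem \cite{Ma,GZ,Gu,HM}. All-order expansions of hermitian multi-matrix models were proved for potentials close to the quadratic one \cite{MS,PS,JNP}. We know of no earlier proof of an all-order expansion of \eqref{Z} with $r\ge2$ in the topological regime, or for general fixed $\beta$.

We use several ideas from other works. The convexity of the action is due to Guionnet \cite{Gu} in the hermitian case, and its regularization by the Cauchy kernel comes from \cite{GZ}. The optimal control of the Dyson equation is studied in \cite{BLS}. The $\tanh$ modulus of Appendix \ref{app} was found by Conforti \cite{Co} for the local Hamilton--Jacobi equation; we show that the Dyson interaction preserves it. We also use the entropy methods of \cite{Fo,DGW} and the large deviation bound of \cite{DG}.

\section{Summary of the main results}

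Let $\cP$ be the space of smooth real functions on $\R$ each of whose derivatives grows at most polynomially. We call $U\in\cP$ \emph{admissible} if it is bounded below and $U''\ge0$ outside a compact set. A family is \emph{bounded} if these conditions hold with common constants, exponents and compact set. If $V_a$ is any real polynomial of even degree at least $4$ with positive leading coefficient, then $V_a-V_a^0$ is admissible.

\begin{theorem}[Topological regime]\label{thm1}
Let $U_a=V_a-V_a^0$ be admissible, and fix $T>0$ and $\hbar<0$. There are numbers $F_g(\hbar)$ such that, for every $m$,
\begin{equation}\label{main}
\boxed{\ \ln\frac Z{Z^0}=\sum_{g=0}^{m-1}g_s^{2g-2}F_g(\hbar)+O(g_s^{2m-2})\ }
\end{equation}
uniformly on bounded families. The $F_g$ are smooth along every finite-dimensional bounded affine family of potentials. For $h_1,\dots,h_\ell\in\cP$, the joint cumulant of $\tr h_1(X_{a_1}),\dots,\tr h_\ell(X_{a_\ell})$ equals
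\begin{equation}\label{mainW}
\Big(\frac NT\Big)^\ell\Big(\sum_{g=0}^{m-1}g_s^{2g-2+2\ell}\,W^{(g)}_\ell+O(g_s^{2m-2+2\ell})\Big),
\end{equation}
with coefficients $W_\ell^{(g)}$ independent of $N$.

The action $\cJ$ of Section \ref{secaction} has a unique minimizer $(\bar\rho_t)_{0\le t\le r}$. The empirical measure of $X_a$ converges to $\bar\rho_a$, we have $F_0=-T\cJ(\bar\rho)$, and $F_1$ is given by the Fredholm determinant \eqref{F1}.
\end{theorem}

In particular there is no phase transition of any finite order in this regime, whatever the number of wells of the potentials.

\begin{theorem}[Quantum spectral curve]\label{thm2}
In Theorem \ref{thm1}, let $r=2$ and let $V_1,V_2$ be polynomials of degree at least $4$. In each of the half-planes $\pm\operatorname{Im}x>0$, the function
\[
\psi(x)=\exp\Big(\frac T\hbar\int\ln(x-x')\,\bar\rho_1(dx')\Big)
\]
satisfies
\begin{equation}\label{curve}
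\boxed{\ \mathcal E\big(x,V_1'(x)-\hbar\partial_x\big)\psi=0,\quad \mathcal E(x,y)=(V_1'(x)-y)(V_2'(y)-x)-P(x,y)+T+\hbar\ }
\end{equation}
where powers of $y$ are written to the left of powers of $x$. The polynomial $P$ is determined by $\bar\rho_1$ through \eqref{P}. The measure $\bar\rho_1$ has a real-analytic density, and its support is $\R$.
\end{theorem}

\begin{theorem}[Large $N$ regime]\label{thm3}
Fix $T,\beta>0$. Let $V_a\in\cP$, and suppose that the tridiagonal matrix with diagonal entries $\inf V_a''$ and off-diagonal entries $-1$ is positive definite. For $r=2$ this means that $V_1,V_2$ are convex and $\inf V_1''\cdot\inf V_2''>1$. Then, for every $m$,
\[
\ln\frac Z{Z^0}=\sum_{l=0}^{m-1}\Big(\frac NT\Big)^{2-l}\hat F_l(\beta)+O(N^{2-m}),
\]
and each cumulant of order $\ell$ as above is $N^{2-\ell}$ times an asymptotic series in $1/N$.
\end{theorem}

The proof does not invert the loop equations. Its steps are as follows.

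\medskip\noindent
$\bullet$ In Section \ref{secdyson} we write $Z$ as an expectation over a Dyson process.

\noindent
$\bullet$ In Section \ref{secleading} we construct a smooth solution of the mean-field equations. This gives an exact formula for $Z$ as a leading factor times $\E_\QQ e^S$, where $\QQ$ is a Dyson process with a one-body drift and $S$ is quadratic in the fluctuations.

\noindent
$\bullet$ In Section \ref{secaction} we show that the action is strictly convex for all potentials. In Section \ref{secbound} we deduce an exponential bound on $S$.

\noindent
$\bullet$ In Section \ref{secexp} we expand smooth functionals of the fluctuations by a recursion, and prove Theorems \ref{thm1} and \ref{thm3}.

\noindent
$\bullet$ In Section \ref{seccurve} we return to the loop equations and prove Theorem \ref{thm2}.

\section{The model as a Dyson process}\label{secdyson}

\subsection{Path representation}

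Put
\[
\sigma^2=\frac T{N\beta},\qquad n=\frac N{\sigma^2}=\frac T{g_s^2},\qquad \eps=n^{-1/2}.
\]
Fix times $0=t_0<t_1<\dots<t_r=\tau$. Let $\PP_0$ be the law of the solution $x_1\ge\dots\ge x_N$ of
\begin{equation}\label{dyson}
dx_i=\sigma\,dB_i+c_i(X)\,dt,\qquad c_i(X)=\frac TN\sum_{j\ne i}\frac1{x_i-x_j},\qquad X_0=0 .
\end{equation}
For every $\beta>0$ and every ordered starting point, this equation has a unique strong solution, and each $1/(x_i-x_j)$ is integrable in time \cite{CL}. Its transition density is \cite{RV,De}
\[
C_{N,\beta,T}\;t^{-\frac{N+\beta N(N-1)}2}\,e^{-\frac{|X|^2+|Y|^2}{2\sigma^2t}}\,I_\beta(X,Y/t)\,|\Delta(Y)|^{2\beta}.
\]
Let $\mu_t=\frac1N\sum_i\delta_{x_i(t)}$. With $t_a=a$ and $U_a=V_a-V_a^0$, we obtain
\begin{equation}\label{path}
\frac Z{Z^0}=\E_{\PP_0}\exp\Big(-n\sum_a\mu_{t_a}(U_a)\Big).
\end{equation}
Let $\PP$ be the probability obtained by weighting $\PP_0$ with this exponential. Under $\PP$, the configurations at the times $t_a$ follow the model \eqref{Z}.

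For Theorem \ref{thm3} we first rescale. The inverse of the tridiagonal matrix has nonnegative entries, so there are $s_a>0$ with $s_a\inf V_a''>s_{a-1}+s_{a+1}$, where $s_0=s_{r+1}=0$. Replace $X_a$ by $s_aX_a$, take $t_{a+1}-t_a=1/(s_as_{a+1})$, and take $t_1$ large. Then \eqref{path} holds with the uniformly convex functions
\[
U_a(x)=V_a(s_ax)-\tfrac12\big(s_as_{a-1}+s_as_{a+1}+\delta_{a,1}/t_1\big)x^2,
\]
up to a factor $e^{C(N+\beta N(N-1))}$ with $C$ independent of $N$. This factor only changes $\hat F_0$ and $\hat F_1$.

We thus study \eqref{path} in two cases. In both of them, $-\hbar=\gamma+\lambda\eps$.
\begin{itemize}
\item[(I)] $\gamma=-\hbar>0$ is fixed, $\lambda=0$, and the $U_a$ are admissible.
\item[(II)] $\gamma=0$, $\lambda=\sqrt T(\beta^{-1/2}-\beta^{1/2})$ is fixed, and the $U_a$ are admissible and convex.
\end{itemize}
Constants are uniform in $N$, in time, and over bounded families $(U_a)$.

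\subsection{Notations}

We write $\rho(f)=\int f\,d\rho$, $f[x,y]=\frac{f(x)-f(y)}{x-y}$, and
\[
\Gamma(f;\rho)=\iint f'[x,y]\,\rho(dx)\rho(dy).
\]
If a drift $b_i$ is added to \eqref{dyson}, It\^o's formula and $\sigma^2-T/N=-\hbar$ give
\begin{equation}\label{ito}
d\mu_t(f)=\Big(\frac{\gamma+\lambda\eps}2\mu_t(f'')+\frac T2\Gamma(f;\mu_t)+\frac1N\sum_ib_if'(x_i)\Big)dt+\eps\,dm_t(f),
\end{equation}
where $m_t(f)$ is a local martingale with $d\langle m(f)\rangle_t=\mu_t(f'^2)\,dt$.

Let $\jx=(1+x^2)^{1/2}$ and $|f|_{k,p}=\max_{j\le k}\sup_x\jx^{-p}|f^{(j)}(x)|$. Let $H_{k,p}$ be the Hilbert space with squared norm $\sum_{j\le k}\int\jx^{-2p}|f^{(j)}|^2dx$, and let $\|\cdot\|_{k,p}$ be the norm of its dual $H^*_{k,p}$. Sobolev's inequality and $f'[x,y]=\int_0^1f''(y+s(x-y))\,ds$ give
\begin{equation}\label{sob}
|f|_{k-1,p}\le C\|f\|_{H_{k,p}},\qquad |\Gamma(f;y)|\le C\,|f|_{2k+2,p}\,\|y\|_{k,p+1}^2 .
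\end{equation}
For two configurations $X,\tilde X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{lip}
|\mu(f)-\tilde\mu(f)|\le C\,\big\|\jx^{-p}f'\big\|_\infty\;\big((\mu+\tilde\mu)(\jx^{2p})\big)^{1/2}\;N^{-1/2}|X-\tilde X| .
\end{equation}

Let $\cM$ be the set of weakly continuous paths $(\rho_t)_{t\le\tau}$ of probability measures with $\rho_0=\delta_0$ and $\sup_t\rho_t(x^{2p})<\infty$ for all $p$. A \emph{drift} is a function $v_t(x)$, continuous in $t$ except for jumps at the $t_a$, which is bounded in $\cP$ and satisfies $v'\le C$. Let $\QQ^v$ be the law of \eqref{dyson} with $v_t(x_i)\,dt$ added. This equation does not explode, because $xv(x)\le C\jx^2$. It has a weak solution by Girsanov's theorem. Pathwise uniqueness holds because $v'\le C$ and $(c(X)-c(\tilde X))\cdot(X-\tilde X)\le0$, so the solution is strong.

We use F\"ollmer's theorem \cite{Fo} in the following form. If a probability $\RR$ has a bounded density with respect to $\QQ^v$, then under $\RR$ the process solves the same equation with a new Brownian motion and a further adapted drift $a$, and the relative entropy is
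\[
\operatorname{Ent}(\RR|\QQ^v)=\frac n2\,\E_\RR\|a\|^2,\qquad \|a\|^2=\int_0^\tau\frac1N\sum_ia_i(t)^2dt .
\]
If $\RR$ is proportional to $e^G1_\Omega\,\QQ^v$, then $\ln\E_{\QQ^v}[e^G1_\Omega]=\E_\RR G-\operatorname{Ent}(\RR|\QQ^v)$.

\subsection{A priori bounds}

\begin{lemma}\label{lemmom}
Under $\PP$ and under $\QQ^v$, the variables $\sup_t\mu_t(x^{2p})$ are bounded in every $L^q$. There are constants $M_p$ such that the event
\[
\Omega_0=\{\textstyle\sup_t\mu_t(x^{2p})\le M_p\ \text{for all }p\}
\]
has probability $1-O(n^{-\infty})$.
\end{lemma}

\begin{proof}
Under $\PP$ the added drift is $b_i=\sigma^2\partial_i\ln\Psi_t$, where $\Psi_t(X)$ is the $\PP_0$-expectation of $\exp(-n\sum_{t_a>t}\mu_{t_a}(U_a))$ given $X_t=X$. We first show that
\begin{equation}\label{onesided}
b_i-b_j\le C\qquad\text{whenever }x_i>x_j .
\end{equation}
Run two solutions $X,\tilde X$ of \eqref{dyson} from time $t$ with the same noise, with $\tilde X_t=X_t+\eta(e_i-e_j)$ and $\eta>0$ small. The difference $d=\tilde X-X$ satisfies, almost everywhere in time,
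\[
\dot d_k=-\sum_{l\ne k}w_{kl}(d_k-d_l),\qquad w_{kl}=\frac{T/N}{(x_k-x_l)(\tilde x_k-\tilde x_l)}>0 .
\]
Hence $\sum_k|d_k|$ stays at most $2\eta$. Put $s_h=\sum_{k\le h}d_k$, so that $s_0=s_N=0$ and $\dot s_h=-\sum_{k\le h<l}w_{kl}(d_k-d_l)$. For $k<l$, the weight $w_{kl}$ increases with $k$ and decreases with $l$. If $s_h$ is the smallest partial sum, summation by parts therefore gives $\sum_{k\le h}w_{kl}d_k\le0$ for $l>h$, and $\sum_{l>h}w_{kl}d_l\ge0$ for $k\le h$. So $\dot s_h\ge0$, all partial sums stay nonnegative, and $\tilde X$ majorizes $X$ at all later times.

An admissible $U$ is the sum of a convex function and a Lipschitz function. Thus $\sum_kU(\tilde x_k)\ge\sum_kU(x_k)-C\eta$, and $\Psi_t(\tilde X_t)\le e^{C\eta/\sigma^2}\Psi_t(X_t)$. This proves \eqref{onesided}.

Let $\Theta_p=N^{-2}\sum_{i,j}(x_i-x_j)^{2p}$. After symmetrization, the Coulomb terms in It\^o's formula are difference quotients of polynomials. With \eqref{onesided} we get
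\[
d\Theta_p\le C(1+\Theta_p)\,dt+dL,\qquad d\langle L\rangle\le Cn^{-1}(1+\Theta_{2p})\,dt ,
\]
for a local martingale $L$. Gronwall's lemma bounds $\E\Theta_p$ for all $p$, hence all moments of $\Theta_p$. By the Burkholder--Davis--Gundy inequality, $\sup_t|L_t|=O(\eps)$ in every $L^q$. Moreover $\sup_t\Theta_p\le C(1+\sup_t|L_t|)$.

Jensen's inequality in \eqref{path} and the lower bound on $U_a$ give $\PP\le e^{Cn}\PP_0$. Under $\PP_0$ the centre of mass is a Brownian motion of variance $t/n$. Altogether,
\[
\PP\big(\textstyle\sup_t\mu_t(x^{2p})>M\big)\le C_{p,q}(Mn)^{-q}\qquad\text{for all }q\text{ and all }M\ge M_p^0 .
\]
Under $\QQ^v$, the same argument applies directly to $\mu_t(x^{2p})$, since $xv(x)\le C\jx^2$. Finally take $M_p\ge\max(M_p^0,2C_{p,p}^{1/p})$ and sum over $p$.
\end{proof}

\section{The leading order}\label{secleading}

\subsection{Backward equations}

For a measure $\rho$ and $k\ge0$, define
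\[
J_k^\rho f(x)=\int\!\!\int_0^1s^kf''\big(y+s(x-y)\big)\,ds\,\rho(dy).
\]
Thus $J_0^\rho f(x)=\int f'[x,y]\rho(dy)$ and $\partial_xJ_k^\rho=J_{k+1}^\rho\partial_x$. The next two lemmas are proved in Appendix \ref{app}. They require no regularity of $\rho$ in space.

\begin{lemma}\label{lemlin}
Let $\rho\in\cM$, let $v$ be a drift, and let $f\in\cP$. The equation
\[
\partial_su+\tfrac\gamma2u''+v_su'+TJ_0^{\rho_s}u=0,\qquad u_t=f,
\]
has a unique solution $u_s=\mathsf S_{s,t}f$ bounded in $\cP$. For $k\ge2$ and every $p$, there is $p'$ with $|\mathsf S_{s,t}f|_{k,p'}\le C|f|_{k,p}$. The constants depend on $\rho$ only through bounds on its moments.
\end{lemma}

Fix $p_0\ge2$ with $|U_a'|\le C\jx^{2p_0}$.

\begin{lemma}\label{lemHJ}
Let $\rho\in\cM$. The equation
\begin{equation}\label{HJ}
\partial_t\varphi+\tfrac\gamma2\varphi''+\tfrac12\varphi'^2+TJ_0^{\rho_t}\varphi=0,\qquad \varphi_{t_a-}=\varphi_{t_a+}-U_a,\qquad\varphi_{\tau+}=0,
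\end{equation}
has a unique solution for which $v=\varphi'$ is a drift. It has the following properties.
\begin{itemize}
\item[(a)] $v_t(x)-v_t(y)\le C\min(x-y,1)$ for $x>y$, with $C$ independent of $\rho$. In case (II), $v'\le0$.
\item[(b)] $|v_t(x)|\le K\jx^{2p_0}$, where $K$ depends on $\rho$ only through $\sup_t\rho_t(x^{2p_0})$.
\item[(c)] The bounds on $\varphi$ in $\cP$ depend on $\rho$ only through bounds on its moments.
\end{itemize}
\end{lemma}

\subsection{The forward equation}

We say that $\rho\in\cM$ solves the forward equation with velocity $b$ if, for $f\in\cP$,
\begin{equation}\label{FP}
\frac d{dt}\rho_t(f)=\rho_t\big(\tfrac\gamma2f''+b_tf'\big)+\tfrac T2\Gamma(f;\rho_t).
\end{equation}

\begin{lemma}\label{lemFP}
For each drift $v$, equation \eqref{FP} with $b=v$ has a unique solution $\rho^v\in\cM$. For $v,\tilde v$ in a bounded set of drifts, and all $p,q$, there is $p'$ with
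\begin{align}
\|\rho^{\tilde v}_t-\rho^v_t\|_{7,p}&\le C\int_0^\tau\rho^v_s\big(\jx^{p'}|\tilde v_s-v_s|\big)\,ds,\label{stab}\\
\E_{\QQ^v}\|\mu_t-\rho^v_t\|_{7,p}^q&\le C\eps^q .\label{conc}
\end{align}
\end{lemma}

\begin{proof}
\emph{Concentration.} Let $\RR$ have a bounded density with respect to $\QQ^v$. Let $X^0$ solve the equation of $\QQ^v$ with the Brownian motion given by F\"ollmer's theorem. Monotonicity and Gronwall's lemma give
\begin{equation}\label{coupling}
N^{-1}\sup\nolimits_t|X_t-X_t^0|^2\le C\|a\|^2 .
\end{equation}
If $F$ is a bounded $L$-Lipschitz function of $X_t$ and $\RR\propto e^{sF}\QQ^v$, it follows that
\[
\ln\E_{\QQ^v}e^{s(F-\E F)}\le C|s|L\sigma\sqrt{\operatorname{Ent}}-\operatorname{Ent}\le Cs^2L^2\sigma^2 .
\]
By truncation, this holds for every $L$-Lipschitz $F$.

By \eqref{lip}, $\mu(f)$ is Lipschitz with $L=CN^{-1/2}\|\jx^{-p}f'\|_\infty$ on the configurations with $\mu(x^{2p})\le M_p$. Extend it to all configurations with the same constant, and use Lemma \ref{lemmom} to bound the difference. This gives
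\[
\|\mu_t(f)-\E\mu_t(f)\|_{L^q}\le C\eps\,\|\jx^{-p}f'\|_\infty .
\]
For a signed measure $y$ of total mass zero, Taylor's formula gives
\[
\|y\|_{2,p}^2\le Cy(x)^2+C\sum_\pm\int_0^\infty\langle z\rangle^{2p}\,y\big((\pm x-z)_+\big)^2dz .
\]
The derivative of $(\pm x-z)_+$ is at most $\langle z\rangle^{-p-1}\jx^{p+1}$ in absolute value. Hence $\|\mu_t-\E\mu_t\|_{2,p}=O(\eps)$ in every $L^q$.

\emph{Duality.} Let $\rho,\tilde\rho\in\cM$ solve \eqref{FP} with $b=v$, up to errors bounded by $\eta_p(t)|f|_{6,p}$ for every $p$. Test the difference against the solution of Lemma \ref{lemlin} for the path $(\rho+\tilde\rho)/2$. The nonlinear terms cancel exactly, and we get
\[
\|\rho_t-\tilde\rho_t\|_{7,p}\le C\int_0^\tau\eta_{p'}(s)\,ds .
\]
This proves uniqueness and \eqref{stab}. By \eqref{ito}, \eqref{sob} and the concentration bound, $\E\mu_t$ solves \eqref{FP} with error $O(\eps)|f|_{6,p}$. It is therefore a Cauchy sequence as $N\to\infty$. Its limit is a solution $\rho^v$, and $\|\E\mu_t-\rho_t^v\|_{7,p}=O(\eps)$.
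\end{proof}

\subsection{Solution of the mean-field equations}

\begin{proposition}\label{propfix}
There is $\bar\rho\in\cM$ such that the solution $\varphi$ of \eqref{HJ} for $\bar\rho$ satisfies $\bar\rho=\rho^{\varphi'}$. The moments of $\bar\rho$ and the bounds on $\varphi$ are uniform over bounded families.
\end{proposition}

\begin{proof}
Suppose first that $(\rho,v)$ is such a solution for the potentials $\theta U_a$, with $\theta\in[0,1]$. By Lemma \ref{lemHJ}(a), the computation made for $\Theta_p$ bounds $\iint(x-y)^{2p}d\rho_td\rho_t$ uniformly. So the centred moments of $\rho_t$ are bounded.

Let $z(t)=\rho_t(x)$ be the mean, so that $\dot z=\rho_t(v_t)$. Between the times $t_a$,
\[
\ddot z=-T\rho_t(J_1^{\rho_t}v_t)+\tfrac T2\Gamma(v_t;\rho_t)=0,
\]
by the symmetry $s\leftrightarrow1-s$ in $J_1$. Also $\dot z(t_a-)-\dot z(t_a+)=-\theta\rho_{t_a}(U_a')$, with $\dot z(\tau+)=0$. Summation by parts gives
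\[
\int_0^\tau\dot z^2dt=-\theta\sum_az(t_a)\,\rho_{t_a}(U_a')\le C\sum_a|z(t_a)| .
\]
For the inequality, note that $\mp U_a'(x)\le C(1+x_\mp^{2p_0})$, and that $x_\mp\le|x-z|$ when $\pm z\ge0$. Hence $z$ is bounded, and $\sup_t\rho_t(x^{2p_0})\le R_0$ for a constant $R_0$ independent of $\theta$.

Now let $\theta(\rho)\in[0,1]$ be a continuous function of $\sup_t\rho_t(x^{2p_0})$, equal to $1$ below $R_0$ and to $0$ above $R_0+1$. Map $\rho$ to $\rho^v$, where $v$ is given by Lemma \ref{lemHJ} for $\rho$ and the potentials $\theta(\rho)U_a$.

By (a) and (b), the bounds on $v'$ from above and on $\jx^{-2p_0}|v|$ do not depend on $\rho$. So all images obey common bounds on their moments, and a common Lipschitz bound in $t$ for the norm dual to $C_b^2$. These bounds define a compact convex set of paths. On this set the map is continuous, by (c), the Arzel\`a--Ascoli theorem, uniqueness in Lemma \ref{lemHJ}, and \eqref{stab}. Schauder's theorem gives a fixed point, and the first part of the proof shows that $\theta=1$ there.
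\end{proof}

\subsection{An exact formula}

From now on, $(\bar\rho,\varphi)$ is this solution, $v=\varphi'$, $\QQ=\QQ^v$, and $\mathsf S_{s,t}$ refers to $(\bar\rho,v)$. Define
\[
\nu_t=\frac{\mu_t-\bar\rho_t}\eps,\qquad \cQ(y)=\frac T2\int_0^\tau\Gamma(\varphi_t;y_t)\,dt,\qquad \bar J=-\varphi_0(0)+\cQ(\bar\rho).
\]
Let $\rho\in\cM$ solve \eqref{FP} with $b\in L^2(\rho_tdt)$. Take $f=\varphi_t$, use \eqref{HJ}, and integrate in time. The result is
\begin{equation}\label{verif}
\frac12\int_0^\tau\rho_t(b_t^2)\,dt+\sum_a\rho_{t_a}(U_a)=\bar J+\frac12\int_0^\tau\rho_t\big((b_t-v_t)^2\big)dt-\cQ(\rho-\bar\rho).
\end{equation}
By Girsanov's theorem, $d\QQ/d\PP_0$ is the exponential martingale of $\eps^{-1}\int dm_t(\varphi_t)$. The same computation, with \eqref{ito} in place of \eqref{FP}, evaluates it:
\begin{equation}\label{girs}
\boxed{\ e^{-n\sum_a\mu_{t_a}(U_a)}\,d\PP_0=\exp\Big(-n\bar J+\frac\lambda{2\eps}\int_0^\tau\bar\rho_t(\varphi_t'')\,dt\Big)\,e^S\,d\QQ\ }
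\end{equation}
where
\[
S=\cQ(\nu)+\frac\lambda2\int_0^\tau\nu_t(\varphi_t'')\,dt .
\]
By \eqref{conc}, $\E_\QQ|S|\le C$, so $\E_\QQ e^S\ge e^{-C}$. It remains to expand $\E_\QQ e^S$.

\subsection{The fluctuation field}\label{secfluct}

For a separable Hilbert space $E$, let $\cP_k(E)$ be the set of measurable $u:[0,\tau]\times\R\to E$ such that $|u_t|_{k,p}$ is bounded for some $p$. The second inequality in \eqref{sob} holds for $E$-valued functions, by duality. For $u\in\cP_{16}(E)$, define
\begin{equation}\label{Y}
Y_t(u)=\int_0^t\Big(dm_s(u_s)+\frac\lambda2\bar\rho_s(u_s'')\,ds+\eps R_s(\nu_s)\,ds\Big),\qquad R_s(y)=\frac T2\Gamma(u_s;y)+\frac\lambda2y(u_s'').
\end{equation}
Under $\QQ$, all moments of $Y_t(u)$ are bounded, by \eqref{conc} and Lemma \ref{lemmom}.

Subtracting \eqref{FP} from \eqref{ito} shows that $\nu_t(f)=Y_t(u)$ for $u_s=\mathsf S_{s,t}f$. Let $e_{s,t}(x)\in H^*_{k,p}$ be the functional $f\mapsto\mathsf S_{s,t}f(x)$. By Lemma \ref{lemlin} and \eqref{sob}, $|e_{s,t}|_{k-2,p'}$ is bounded. Hence, for $k\ge18$:
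\begin{itemize}
\item $\nu_t=Y_\tau(u)$ for $u_s=1_{s\le t}\,e_{s,t}$, which lies in $\cP_{k-2}(H^*_{k,p})$.
\item The whole path $\nu$, as an element of $E_k=L^2([0,\tau];H^*_{k,p})$, equals $Y_\tau(u^*)$ for $u^*_s=(t\mapsto1_{s\le t}\,e_{s,t})$, which lies in $\cP_{k-2}(E_k)$.
\end{itemize}
In $E_k$ we take $p=p(k)\ge1$ large enough for $\cQ$ and $y\mapsto\int y_t(\varphi''_t)dt$ to be continuous.

\section{Convexity of the action}\label{secaction}

In this section we are in case (I). For $\rho\in\cM$ and $f\in C_c^\infty([0,\tau]\times\R)$, put
\[
\Lambda(\rho,f)=\rho_\tau(f_\tau)-\rho_0(f_0)-\int_0^\tau\Big(\rho_t\big(\partial_tf+\tfrac\gamma2f''+\tfrac12f'^2\big)+\tfrac T2\Gamma(f_t;\rho_t)\Big)dt .
\]
The action is
\[
\cJ(\rho)=\cI(\rho)+\sum_a\rho_{t_a}(U_a),\qquad \cI(\rho)=\sup_f\Lambda(\rho,f).
\]
By the Riesz representation theorem, $\cI(\rho)$ is the minimum of $\frac12\int\rho_t(b_t^2)dt$ over the $b$ for which \eqref{FP} holds, and it is infinite if there is no such $b$. Test functions in $\cP$ are allowed here by truncation. So \eqref{verif} gives
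\begin{equation}\label{lower}
\cJ(\rho)\ge\bar J-\cQ(\rho-\bar\rho),\qquad \cJ(\bar\rho)=\bar J .
\end{equation}
With $\hat y(\xi)=y(e^{i\xi x})$, define
\[
\mathcal D(y)=\frac{\gamma T}4\int_0^\tau\!\!\int_\R|\xi|\,e^{-2|\xi|}\,|\hat y_t(\xi)|^2\,d\xi\,dt .
\]

\begin{proposition}\label{propconv}
For all $\rho\in\cM$, we have $\cJ(\rho)\ge\bar J+\mathcal D(\rho-\bar\rho)$.
\end{proposition}

\begin{proof}
Let $\rho$ have finite action and optimal velocity $b$. For $0<\eta\le1$, let $q$ and $j$ be the convolutions of $\rho$ and $b\rho$ with the Poisson kernel at height $\eta$. Write $Hq(x)=\mathrm{p.v.}\!\int\frac{q(y)}{x-y}dy$. The Stieltjes transform $W$ of $\rho_t$ satisfies $W(x+i\eta)=Hq-i\pi q$. For $f(x)=(z-x)^{-1}$, we have $\Gamma(f;\rho_t)=-2WW'(z)$. The imaginary part of \eqref{FP} is therefore
\[
\partial_tq+\partial_xw=0,\qquad w=j-\tfrac\gamma2q'+TqHq .
\]
Put $\cI_\eta=\frac12\iint j^2/q$. By Jensen's inequality, $\cI_\eta\le\cI(\rho)$.

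We now expand $j^2/q$ in terms of $q$ and $w$. We use two identities:
\[
\int q(Hq)^2=\frac{\pi^2}3\int q^3,\qquad -\int q'Hq=\frac12\int|\xi||\hat q|^2 d\xi.
\]
The first is the imaginary part of $\int W(x+i\eta)^3dx=0$, and the second is Plancherel's formula. The cross term $\int w(\frac\gamma2q'/q-THq)\,dx$ is a time derivative. We obtain
\begin{multline}\label{Ieta}
\cI_\eta=\frac12\iint\Big(\frac{w^2}q+\frac{\gamma^2}4\frac{q'^2}q+\frac{\pi^2T^2}3q^3\Big)dx\,dt+\frac{\gamma T}4\iint|\xi|\,|\hat q|^2d\xi\,dt\\
+\Big[\frac\gamma2\int q\ln q-\frac T2\iint\ln|x-y|\,q(x)q(y)\,dx\,dy\Big]_0^\tau .
\end{multline}
The integrations by parts are legitimate. Indeed $q\asymp\jx^{-2}$, the functions $q'/q$ and $Hq$ are bounded, and $w\in L^1$, so a cutoff at distance $R$ produces errors $O(\ln R/R)$.

The boundary term at $t=0$ does not depend on $\rho$. All the other terms in \eqref{Ieta} are convex in $(q,w)$. Since $|\hat q|=e^{-\eta|\xi|}|\hat\rho|$, the quadratic term dominates $\mathcal D$.

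Let $\rho^\theta=\bar\rho+\theta(\rho-\bar\rho)$ with $0<\theta<1$. Take the same convex combination of the pairs $(q,w)$, and define $j$ from it by the relation above. Formula \eqref{Ieta} still holds, so the corresponding $\cI_\eta$ is at most
\[
(1-\theta)\cI(\bar\rho)+\theta\cI(\rho)-\theta(1-\theta)\mathcal D(\rho-\bar\rho).
\]
It is also at least $\iint(jf'-\frac12qf'^2)=\Lambda(q,f)$, which tends to $\Lambda(\rho^\theta,f)$ as $\eta\to0$. Taking the supremum over $f$ and using \eqref{lower}, we get
\[
\bar J-\theta^2\cQ(\rho-\bar\rho)\le\cJ(\rho^\theta)\le(1-\theta)\bar J+\theta\cJ(\rho)-\theta(1-\theta)\mathcal D(\rho-\bar\rho).
\]
Subtract $\bar J$, divide by $\theta$, and let $\theta\to0$.
\end{proof}

Thus $\bar\rho$ is the unique minimizer. We draw two more consequences. The embedding $H^*_{k-1,p+1}\subset H^*_{k,p}$ is compact, and the Fourier transform is injective. So for $p\ge1$ and every $\eta>0$,
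\begin{equation}\label{ehrling}
\int_0^\tau\|y_t\|_{k,p}^2dt\le\eta\int_0^\tau\|y_t\|_{k-1,p+1}^2dt+C_\eta\mathcal D(y).
\end{equation}
On $E=E_{18}$, write $\cQ(y)=(y,\mathsf Ky)$ with $\mathsf K$ bounded and self-adjoint. For $\rho\in\cM$, define the trace class operator
\[
\Sigma(\rho)=\int_0^\tau\rho_s\big(u_s^{*\prime}\otimes u_s^{*\prime}\big)\,ds,\qquad \bar\Sigma=\Sigma(\bar\rho).
\]

\begin{lemma}[The Hessian is nondegenerate]\label{lemgap}
There is $\kappa>0$ with $\bar\Sigma^{1/2}\mathsf K\bar\Sigma^{1/2}\le\frac12-3\kappa$.
\end{lemma}

\begin{proof}
For $b\in L^2(\bar\rho_tdt)$, put $\mathsf Tb=\int_0^\tau\bar\rho_s(b_su_s^{*\prime})\,ds\in E$. Then $\mathsf T\mathsf T^*=\bar\Sigma$. Let $b$ be smooth with compact support, and let $\rho=\rho^{v+\theta b}$. Testing \eqref{FP} against $u^*$ gives
\[
\rho-\bar\rho=\theta\int_0^\tau\rho_s(b_su_s^{*\prime})\,ds+\frac T2\int_0^\tau\Gamma(u^*_s;\rho_s-\bar\rho_s)\,ds .
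\]
By \eqref{stab}, the right side is $\theta\mathsf Tb+O(\theta^2)$. Combine \eqref{verif} with Proposition \ref{propconv}, divide by $\theta^2$, and let $\theta\to0$. For $y=\mathsf Tb$ this gives
\[
\cQ(y)\le\tfrac12\|b\|^2-\mathcal D(y),
\]
and the inequality extends to all $b$ by density. Lemma \ref{lemlin} gives $\|y_t\|_{17,p+1}\le C\|b\|$, so \eqref{ehrling} gives $\cQ(y)\le\frac14\|b\|^2+C\mathcal D(y)$. Eliminating $\mathcal D(y)$, we get $\cQ(\mathsf Tb)\le(\frac12-3\kappa)\|b\|^2$. The polar decomposition of $\mathsf T$ finishes the proof.
\end{proof}

\begin{lemma}\label{lemLD}
For every $\delta>0$, we have $\PP(\mathcal D(\mu-\bar\rho)>\delta)=O(n^{-\infty})$.
\end{lemma}

\begin{proof}
Under $\PP_0$ and for $f\in C^\infty_c(\R)$, the process $\mu_t(f)$ has bounded drift and a bracket growing at rate $O(1/n)$. Apply the exponential martingale inequality to a countable dense set of such $f$. For every $L$, this gives an equicontinuous set of paths whose complement has probability at most $e^{-Ln}$. Since $\PP\le e^{Cn}\PP_0$, intersecting with $\Omega_0$ gives a compact set $\mathcal K\subset\cM$ with $\PP(\mu\notin\mathcal K)=O(n^{-\infty})$.

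By \eqref{ito}, $\E_{\PP_0}e^{n\Lambda(\mu,f)}=1$. Given $\eta$ and $L$, each $\rho\in\mathcal K$ therefore has a neighbourhood in $\mathcal K$ of $\PP_0$-probability at most $e^{-n(\min(\cI(\rho),L)-\eta)}$. We may assume that $\sum_a\mu_{t_a}(U_a)$ and $\mathcal D(\mu-\bar\rho)$ vary by at most $\eta$ on it, for all potentials of the bounded family. Choose a finite subcover.

By \eqref{girs}, the expectation in \eqref{path} is at least $e^{-n\bar J-C}$. For $L$ large, Proposition \ref{propconv} then shows that each neighbourhood meeting $\{\mathcal D(\mu-\bar\rho)>\delta\}$ has $\PP$-probability at most $Ce^{-n(\delta-3\eta)}$.
\end{proof}

\section{An exponential bound on the fluctuations}\label{secbound}

\begin{proposition}\label{propB}
In both cases there are $\kappa\in(0,1)$ and events $\Omega$ such that
\[
\PP(\Omega^c)+\QQ(\Omega^c)=O(n^{-\infty}),\qquad \E_\QQ\big[e^{(1+\kappa)S}1_\Omega\big]\le C .
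\]
\end{proposition}

In both proofs $\Omega\subset\Omega_0$, and $\RR$ is the probability proportional to $e^{(1+\kappa)S}1_\Omega\,\QQ$. It has bounded density with respect to both $\QQ$ and $\PP_0$. We let $X^0$ be the solution of the equation of $\QQ$ driven by the Brownian motion of $\RR$. Then
\begin{equation}\label{compare}
\E_\RR\|\nu_t\|_{7,p}^2\le C\Big(1+\frac nN\,\E_\RR|X_t-X_t^0|^2\Big).
\end{equation}
Indeed, when $X^0$ lies in $\Omega_0$ we use \eqref{lip} and \eqref{conc}. The opposite event has probability $O(n^{-\infty})$, and $\|\nu_t\|^2_{7,p}\le Cn$ on it.

\subsection{The topological regime}

Take $\Omega=\Omega_0\cap\{\mathcal D(\mu-\bar\rho)\le\delta\}$. The bounds on $\Omega^c$ follow from Lemmas \ref{lemmom} and \ref{lemLD} and from \eqref{conc}. Given $p$ and $\delta'>0$, inequality \eqref{ehrling} lets us choose $\delta$ so that
\[
\int_0^\tau\|\mu_t-\bar\rho_t\|_{7,p}^2dt\le\delta'\qquad\text{on }\Omega .
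\]
Let $a$ be the F\"ollmer drift of $\RR$ relative to $\QQ$, and let $\operatorname{Ent}=\frac n2\E_\RR\|a\|^2$. Under $\RR$, formula \eqref{Y} has one more term. In $E$ we have $\nu=\mathsf L+\mathsf M+\mathsf G$, where
\[
\mathsf L=\frac1\eps\int_0^\tau\frac1N\sum_ia_i\,u_s^{*\prime}(x_i)\,ds,\qquad \mathsf M=\int_0^\tau dm_s(u_s^*),\qquad \mathsf G=\frac{\eps T}2\int_0^\tau\Gamma(u^*_s;\nu_s)\,ds .
\]

The map $a/\eps\mapsto\mathsf L$, composed with its adjoint, is $\Sigma(\mu)$. For $p$ large, $\|\Sigma(\mu)-\bar\Sigma\|\le C\sqrt{\delta'}$ on $\Omega$. Square roots of positive operators satisfy $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$. So Lemma \ref{lemgap} gives, for $\delta'$ small,
\[
\cQ(\mathsf L)\le(\tfrac12-2\kappa)\,n\|a\|^2,\qquad \|\mathsf L\|^2\le Cn\|a\|^2 .
\]
Next, $\E_\RR\|\mathsf M\|^2=\E_\RR\operatorname{Tr}\Sigma(\mu)\le C$. Finally, \eqref{sob} gives $\|\mathsf G\|^2\le C\delta'\int\|\nu_t\|^2_{7,p}dt$, so $\E_\RR\|\mathsf G\|^2\le C\delta'(1+\operatorname{Ent})$ by \eqref{compare} and \eqref{coupling}.

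Since $S=\cQ(\nu)\le(\frac12-\kappa)n\|a\|^2+C\|\mathsf M\|^2+C\|\mathsf G\|^2$, a small enough $\delta'$ gives $\E_\RR S\le(1-\kappa)\operatorname{Ent}+C$. Therefore
\[
\ln\E_\QQ\big[e^{(1+\kappa)S}1_\Omega\big]=(1+\kappa)\E_\RR S-\operatorname{Ent}\le C .
\]

\subsection{The large $N$ regime}

Take $\Omega=\Omega_0$. Now let $a$ be the F\"ollmer drift of $\RR$ relative to $\PP_0$. Put $a_i^0=v_t(x_i^0)$ and $d=X-X^0$, and define the costs
\[
\mathcal C=\E_\RR\Big[\tfrac12\|a\|^2+\sum_a\mu_{t_a}(U_a)\Big],\qquad \mathcal C^0=\E_\RR\Big[\tfrac12\|a^0\|^2+\sum_a\mu^0_{t_a}(U_a)\Big].
\]
Use \eqref{girs} to express the entropies of $\RR$ and $\QQ$ relative to $\PP_0$. This gives
\begin{equation}\label{cost}
\ln\E_\QQ\big[e^{(1+\kappa)S}1_\Omega\big]=\kappa\,\E_\RR S+\E_\QQ S-n(\mathcal C-\mathcal C^0).
\end{equation}

Convexity gives $U_a(x_i)-U_a(x_i^0)\ge U_a'(x_i^0)d_i$, and the right side is the jump of $a^0_id_i$ at time $t_a$. This product vanishes at time $0$ and after time $\tau$, so the sum of its jumps is minus its continuous increment. Since $\dot d_i=a_i-a_i^0+c_i(X)-c_i(X^0)$, we get
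\[
\mathcal C-\mathcal C^0\ge\frac12\E_\RR\|a-a^0\|^2-\E_\RR\int\frac1N\sum_i\Big(d_i\,da_i^0+a_i^0\big(c_i(X)-c_i(X^0)\big)dt\Big),
\]
where $da_i^0$ is the continuous part of the differential. We have $a_i^0\le a_j^0$ for $i<j$, because $v'\le0$. The convexity of $1/x$ on $(0,\infty)$ then gives
\[
\sum_ia_i^0\big(c_i(X)-c_i(X^0)\big)\le-\frac TN\sum_id_i\sum_{j\ne i}\frac{a_i^0-a_j^0}{(x_i^0-x_j^0)^2}.
\]
Add the drift of $a_i^0$, computed by It\^o's formula. The singular terms combine into $J_1$, by \eqref{levy}, and the total coefficient of $d_i$ is
\[
\Big(\partial_tv+vv'-\frac\hbar2v''+TJ_1^{\mu^0_t}v\Big)(x_i^0)=\eps\Big(\frac\lambda2v''+TJ_1^{\nu_t^0}v\Big)(x_i^0).
\]
The equality is the $x$-derivative of \eqref{HJ}. The right side is bounded by $C\eps\langle x_i^0\rangle^p(1+\|\nu_t^0\|_{7,p})$ for some $p$.

Put $\Theta=n\,\E_\RR\|a-a^0\|^2$. Monotonicity of $c$ gives $N^{-1}|d_t|^2\le\tau\|a-a^0\|^2$. By the Cauchy--Schwarz inequality, \eqref{conc} and Lemma \ref{lemmom},
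\[
n(\mathcal C-\mathcal C^0)\ge\Theta/2-C\sqrt\Theta .
\]
By \eqref{compare}, $\E_\RR|S|\le C(1+\Theta)$. So \eqref{cost} is bounded above when $\kappa$ is small. This proves Proposition \ref{propB}.

\section{The expansion to all orders}\label{secexp}

\subsection{A recursion for smooth functionals}

\begin{proposition}\label{propA}
For every $m$ there is $k=k(m)$ with the following property. Let $u\in\cP_k(E)$, and let $\Phi:E\to\R$ be of class $C^k$ with polynomially bounded derivatives. Then
\[
\E_\QQ\Phi(Y_\tau(u))=\sum_{j<m}\alpha_j\eps^j+O(\eps^m).
\]
The coefficients and the error are bounded in terms of the bounds on $u$, and linearly in the bounds on $\Phi$. If $\lambda=0$ and $\Phi$ is even (respectively odd), then $\alpha_j=0$ for odd (respectively even) $j$.
\end{proposition}

\begin{proof}
For $m=0$, take $k(0)=16$. Assume the statement for $m$, and put $k'=k(m)+2$ and $k(m+1)=2k'+2$.

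Let $G_t$ be a Gaussian vector of $E$ with mean $\frac\lambda2\int_t^\tau\bar\rho_s(u_s'')ds$ and covariance $\int_t^\tau\bar\rho_s(u_s'\otimes u_s')ds$. Put $\Phi_t(y)=\E\Phi(y+G_t)$. The martingale in \eqref{Y} has bracket $(\bar\rho_s+\eps\nu_s)(u_s'\otimes u_s')\,ds$. It\^o's formula for $\Phi_t(Y_t)$ therefore gives
\begin{equation}\label{rec}
\boxed{\ \E_\QQ\Phi(Y_\tau)=\Phi_0(0)+\eps\int_0^\tau\E_\QQ\tilde\Phi_t(Y_t,\nu_t)\,dt\ }
\end{equation}
with
\[
\tilde\Phi_t(y,z)=D\Phi_t(y)\,R_t(z)+\tfrac12\,z\big(x\mapsto D^2\Phi_t(y)[u_t'(x),u_t'(x)]\big).
\]
By \eqref{sob}, for $p$ large, $\tilde\Phi_t$ is of class $C^{k(m)}$ on $E\oplus H^*_{k',p}$, with polynomial bounds uniform in $t$. By Section \ref{secfluct}, $(Y_t,\nu_t)=Y_\tau(\tilde u)$ for $\tilde u_s=1_{s\le t}(u_s,e_{s,t})$, which lies in $\cP_{k(m)}(E\oplus H^*_{k',p})$. We can thus apply the induction hypothesis inside the integral. If $\lambda=0$, then $\Phi_t$ has the parity of $\Phi$, and $\tilde\Phi_t$ has the opposite parity.
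\end{proof}

\subsection{The free energy}

We shall extract coefficients by interpolation. Suppose that $f_N=\sum_{j<m}\alpha_j\eps^j+O(\eps^m)$. The values of $\eps$ at $N,2N,\dots,mN$ are distinct, and their ratios have distinct positive limits. Solving a Vandermonde system therefore gives a linear combination $f_{j,N}$ of $f_N,\dots,f_{mN}$ such that
\begin{equation}\label{rich}
\text{the coefficients of $f_{j,N}$ are }O(\eps^{-j}),\qquad f_{j,N}=\alpha_j+O(\eps^{m-j}).
\end{equation}

Using a smooth partition of unity, write $e^s=\sum_{L\ge0}e^Lh_L(s)$. Here the $h_L\ge0$ are bounded in each $C^k$ uniformly in $L$, the function $h_0$ is supported in $(-\infty,1]$, and $h_L$ is supported in $[L-1,L+1]$ for $L\ge1$. The variable $S$ is a continuous quadratic polynomial in $\nu=Y_\tau(u^*)\in E_k$, for every $k\ge18$. So Proposition \ref{propA} gives, for every $m$ and uniformly in $L$,
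\[
\E_\QQ h_L(S)=\sum_{j<m}\alpha_{j,L}\,\eps^j+O(\eps^m).
\]
Proposition \ref{propB} gives $\E_\QQ h_L(S)\le Ce^{-(1+\kappa)L}+O(\eps^m)$. By \eqref{rich}, for every $N$,
\[
|\alpha_{j,L}|\le C_m\,\eps^{-j}\big(e^{-(1+\kappa)L}+\eps^m\big).
\]
Choose $m>4j/\kappa$, and choose $N$ with $\eps\asymp e^{-2L/m}$. Then $|\alpha_{j,L}|\le C_je^{-(1+\kappa/2)L}$. Hence the series $A_j=\sum_Le^L\alpha_{j,L}$ converges.

Cut the sum over $L$ at $K\ln(1/\eps)$. By Proposition \ref{propB}, the larger $L$ contribute $O(\eps^{\kappa K})$ to $\E_\QQ[e^S1_\Omega]$. Thus
\[
\E_\QQ[e^S1_\Omega]=\sum_{j<m}A_j\eps^j+O(\eps^{m-K})+O(\eps^{\kappa K/2}).
\]
Both $K$ and $m$ are arbitrary, and $\E_\QQ[e^S1_\Omega]=\PP(\Omega)\,\E_\QQ e^S$ by \eqref{girs}. So $\E_\QQ e^S$ has the asymptotic expansion $\sum_jA_j\eps^j$, with $A_0\ge e^{-C}$.

Taking logarithms in \eqref{girs} gives the expansion of $\ln(Z/Z^0)$ in both cases. In case (II), $\eps$ is proportional to $1/N$. In case (I), the function $h_L(S)$ is even in $\nu$, so only powers of $\eps^2=g_s^2/T$ occur. This proves \eqref{main}, with $F_0=-T\bar J$. Moreover $A_0=\E e^{\cQ(G)}$ for a centred Gaussian vector $G$ of covariance $\bar\Sigma$, that is,
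\begin{equation}\label{F1}
\boxed{\ F_1=-\tfrac12\ln\det\big(1-2\,\bar\Sigma^{1/2}\mathsf K\,\bar\Sigma^{1/2}\big)\ }
\end{equation}
By \eqref{verif}, this is the determinant of the Hessian of the action with respect to the velocity $b$. It is the counterpart of the formula conjectured in \cite{BEMP} for the Yang--Yang action.

\subsection{Correlation functions}

Let the potentials depend affinely on $\theta\in[0,1]^\ell$, within a bounded family. Let $f_N(\theta)$ be $n^{-1}$ times the logarithm of \eqref{path}. We have shown that $f_N=\sum_{j<m}\alpha_j(\theta)\eps^j+O(\eps^m)$ uniformly, for every $m$. The derivatives of $f_N$ are cumulants, so $\|f_N\|_{C^{2k}}=O(\eps^{-4k})$ by Lemma \ref{lemmom}.

We use the inequality $\|f\|_{C^k}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2k}}^{1/2}$. With \eqref{rich}, it gives
\[
\|f_{j,2N}-f_{j,N}\|_{C^k}=O(\eps^{m/2-j-2k}).
\]
For $m$ large this is summable over $N=2^i$, so $\alpha_j$ is smooth. The same inequality shows that the remainder of the expansion is $O(\eps^{m/2-2k})$ in $C^k$. Hence the expansion can be differentiated term by term, any number of times.

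Add $\theta_ih_i$ to $V_{a_i}$, where each $h_i\in\cP$ is convex and bounded below. This preserves the hypotheses in both cases. The joint cumulant of the $\tr h_i(X_{a_i})$ is
\[
\Big(-\frac T{N\beta}\Big)^\ell\partial_{\theta_1}\cdots\partial_{\theta_\ell}\ln Z\Big|_{\theta=0},\qquad \frac T{N\beta}=\frac NT\,g_s^2 .
\]
Every $h\in\cP$ is a difference of two such functions, namely $h+K\jx^{2p}$ and $K\jx^{2p}$ with $K,p$ large. By multilinearity we obtain \eqref{mainW} and the last claim of Theorem \ref{thm3}.

Finally, H\"older's inequality and Proposition \ref{propB} give $\PP(A\cap\Omega)\le C\,\QQ(A)^{\kappa/(1+\kappa)}$ for every event $A$. With \eqref{conc} and Lemma \ref{lemmom}, this shows that $\mu_{t_a}(h)\to\bar\rho_{t_a}(h)$ in every $L^q(\PP)$, for $h\in\cP$. Theorems \ref{thm1} and \ref{thm3} are proved.

\section{The quantum spectral curve}\label{seccurve}

We now prove Theorem \ref{thm2}, writing $X,Y$ for $X_1,X_2$. Replace $I_\beta(X,Y)$ in \eqref{Z} by $E_\beta(X,\frac{N\beta}TY)$. This does not change $Z$ or the joint law of the two empirical measures, and it pairs $x_i$ with $y_i$.

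The skew-symmetry of the Dunkl operators in $X$ and in $Y$ gives the loop equations of \cite{BEMP}. For $f\in\cP$ and $k\ge0$, they read
\[
\E\sum_iy_i^k\Big(-\hbar f'(x_i)+(y_i-V_1'(x_i))f(x_i)+\frac TN\sum_jf[x_i,x_j]\Big)=0,
\]
\[
\E\sum_i\big(V_2'(y_i)-x_i\big)f(x_i)=0 .
\]
Let $\pi$ be a limit point of $\E\frac1N\sum_i\delta_{(x_i,y_i)}$; moments converge by Lemma \ref{lemmom}. The empirical measure of $X$ converges to $\bar\rho_1$, so the first equation factorizes in the limit. Define
\[
\mathcal Lf=V_1'f+\hbar f'-T\int f[\,\cdot\,,x']\,\bar\rho_1(dx').
\]
Then $\int y^{k+1}f\,d\pi=\int y^k\mathcal Lf\,d\pi$. All moments of $\pi$, and hence the polynomial $P$, are thus determined by $\bar\rho_1$:
\begin{equation}\label{P}
\int x^ly^k\,d\pi=\bar\rho_1(\mathcal L^kx^l),\qquad P(x,y)=T\int V_1'[x,x']\,V_2'[y,y']\,\pi(dx',dy').
\end{equation}

For $x\notin\R$, put
\[
G_k(x)=T\int\frac{y'^k}{x-x'}\,d\pi,\qquad P_k(x)=T\int y'^k\,V_1'[x,x']\,d\pi .
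\]
Then $G_0=\hbar\psi'/\psi$. With $f(x')=(x-x')^{-1}$ and $V_2'(y)=\sum_k\tilde t_ky^k$, the loop equations become
\[
G_{k+1}=(V_1'-G_0-\hbar\partial_x)G_k-P_k,\qquad \sum_k\tilde t_kG_k=xG_0-T .
\]
Let $\hat y=V_1'-\hbar\partial_x$. The first relation says that $\psi G_{k+1}=\hat y(\psi G_k)-P_k\psi$, and we have $\psi G_0=(V_1'-\hat y)\psi$. Hence
\[
\psi G_k=\hat y^k(V_1'-\hat y)\psi-\sum_{l<k}\hat y^{k-1-l}P_l\,\psi .
\]
Insert this in the second relation. Since $P(x,y)=\sum_k\tilde t_k\sum_{l<k}y^{k-1-l}P_l(x)$ and $x(V_1'-\hat y)=(V_1'-\hat y)x-\hbar$, we obtain \eqref{curve}.

This linear equation has polynomial coefficients and a constant leading coefficient. So $\psi$ extends from the upper half-plane to an entire function $\psi_+$. If $\psi_+$ had a real zero $x_0$, then $G_0$ would have a pole there with negative residue, because $\hbar<0$. But that residue equals $T\bar\rho_1(\{x_0\})\ge0$. So $\psi_+$ has no real zero, and $\bar\rho_1$ has the real-analytic density
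\[
\bar\rho_1(x)=-\frac\hbar{\pi T}\operatorname{Im}\frac{\psi_+'(x)}{\psi_+(x)} .
\]
Its zeros are isolated, so its support is $\R$. This proves Theorem \ref{thm2}.

\section{Conclusion}

In the topological regime, the $\beta$ two-matrix model on the real line has a complete asymptotic expansion for every pair of confining polynomial potentials. The information missing from the loop equations is supplied by a strictly convex variational problem. Its minimizer selects one quantum spectral curve, and there are no cuts and no filling fractions to choose.

Several questions are not settled here. Our coefficients come from the Gaussian recursion \eqref{rec}, and we have not rewritten them as residues on the quantum curve. We have not studied the expansion of $F_g(\hbar)$ as $\hbar\to0$, which should relate Theorems \ref{thm1} and \ref{thm3}. Complex integration contours, and non-convex potentials at fixed $\beta$, are also outside the scope of our proofs.

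\appendix
\section{The backward equations}\label{app}

\subsection{Maximum principle}

Let $R_x(z)=h(z)-h(x)-h'(x)(z-x)$. Two integrations by parts give
\begin{equation}\label{levy}
J_1^\rho h(x)=\int\frac{R_x(y)}{(x-y)^2}\,\rho(dy),\qquad J_k^\rho h(x)=k(k-1)\int\!\!\int_0^1s^{k-2}\,\frac{R_x(y+s(x-y))}{(x-y)^2}\,ds\,\rho(dy)
\end{equation}
for $k\ge2$, the integrands being extended by continuity at $y=x$. So for $k\ge1$ and every positive measure $\rho$, we have $J_k^\rho h\le0$ at a global maximum of $h$. Also $J_k^\rho\jx^{2p}\le C\jx^{2p}$, with $C$ depending on a moment of $\rho$.

Let $h$ have polynomial growth, together with its derivatives, and let it solve
\[
\partial_th+\tfrac\gamma2h''+vh'+TJ_k^{\rho_t}h+\omega_0h=F,
\]
with $k\ge1$, $xv(x)\le C\jx^2$ and $\omega_0\le C$. If $|F|$ and the terminal value of $|h|$ are at most $\jx^{2p}$, then
\begin{equation}\label{MP}
|h|\le C\jx^{2p}.
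\end{equation}
To see this, compare $\pm h$ with $e^{K(\tau-t)}\jx^{2p}+\eta e^{K'(\tau-t)}\jx^{2p'}$, where $2p'$ exceeds the growth exponent of $h$, and let $\eta\to0$.

\subsection{Regularization}

Let $\chi_R$ be smooth, bounded, nondecreasing and $1$-Lipschitz, equal to $x$ on $[-R,R]$, with each derivative bounded uniformly in $R$. Compose the data $f$, $v$ and $U_a'$ with $\chi_R$. Push $\rho_t$ forward by $\chi_R$, and convolve it with a smooth bump of width $1/R$. If $\gamma=0$, replace it by $1/R$. The one-sided bounds, the growth bounds and the moment bounds remain uniform in $R$.

Now $J_0^\rho f=f'H\rho-H(f'\rho)$ is an operator of order one on H\"older spaces, and so is $J_1^\rho$. Duhamel's formula for the heat equation gives solutions, with all $x$-derivatives bounded, of the linear equation and of
\begin{equation}\label{burgers}
\partial_tv+\tfrac\gamma2v''+vv'+TJ_1^{\rho_t}v=0,\qquad v_{t_a-}=v_{t_a+}-U_a' .
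\end{equation}
For \eqref{burgers} the solution is global, because the maximum principle bounds $\sup|v|$. It is enough to prove the estimates for these solutions, uniformly in $R$. The Arzel\`a--Ascoli theorem then gives solutions of the original equations. We recover $\varphi$ from $v$ by integration.

\subsection{Proof of Lemma \ref{lemlin}}

For $k\ge1$, the derivative $u^{(k)}$ solves an equation of the above type. Its coefficient $\omega_0=kv'$ is bounded above, and its source is $-\sum_{j=2}^k\binom kjv^{(j)}u^{(k+1-j)}$. So \eqref{MP} bounds all derivatives of $u$ by induction. Integrating the equation in time then bounds $u$ itself. Uniqueness also follows from \eqref{MP}.

\subsection{Proof of Lemma \ref{lemHJ}}

\emph{(a)} The function $\omega(z)=2\gamma A\tanh(Az/2)$ is concave on $[0,\infty)$ and satisfies $2\gamma\omega''+\omega\omega'=0$. We show that \eqref{burgers} propagates backward in time the inequality
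\[
v(x)-v(y)\le\omega(x-y),\qquad x\ge y .
\]
This suffices. In case (I), $U_a'(y)-U_a'(x)\le C\min(x-y,1)$, so each jump is absorbed by increasing $A$. In case (II) we take $A=0$.

Put $\zeta=\eta e^{K(\tau-t)}\jx$, $v_1=v-\zeta$ and $v_2=v+\zeta$. Suppose that the strict inequality $v_1(x)-v_2(y)<\omega(x-y)$ fails. Since $v$ is bounded, there is a largest time at which equality holds at some $x>y$. At that time, with $z=x-y$,
\[
v_1'(x)=v_2'(y)=\omega'(z),\qquad v_1''(x)-v_2''(y)\le4\omega''(z).
\]
Let $R_1$ be the Taylor remainder of $v_1$ at $x$, and $R_2$ that of $v_2$ at $y$. Compare with the pairs $(w,y)$ and $(x,w)$, and use the concavity of $\omega$. This gives
\[
R_1(w)\le0\ \text{ for }w\ge y,\qquad R_2(w)\ge0\ \text{ for }w\le x .
\]
Moreover, for all $w$,
\[
R_2(w)-R_1(w)=2\zeta(w)+\omega(z)-z\omega'(z)\ge0 .
\]
It follows that
\[
\frac{R_1(w)}{(w-x)^2}\le\frac{R_2(w)}{(w-y)^2}\qquad\text{for all }w .
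\]
For $y<w<x$ this is clear from the signs. For $w>x$, use $R_1\le0$ and $|w-x|<|w-y|$. For $w<y$, use $R_2\ge0$ and $|w-y|<|w-x|$. By \eqref{levy}, $J_1^\rho v_1(x)\le J_1^\rho v_2(y)$.

Equation \eqref{burgers} now gives
\[
\partial_t\big(v_1(x)-v_2(y)\big)\ge-2\gamma\omega''-\omega\omega'+(K-C)\big(\zeta(x)+\zeta(y)\big),
\]
where $C$ does not depend on $K$ or $\eta$. For $K>C$ the right side is positive, which contradicts the choice of the time. Let $\eta\to0$.

\emph{(b)} Let $G(x)=1+x_-^{2p_0}$. Then $-U_a'\le CG$, $G'\le0$ and $\frac\gamma2G''+TJ_1^\rho G\le C'G$, where $C'$ depends on $\rho$ only through its moment of order $2p_0$. Since $GG'\le0$, every positive multiple of $e^{C'(\tau-t)}G$ is a supersolution of \eqref{burgers}. The comparison, with the same penalty $\zeta$, gives $v\le KG$. The lower bound is symmetric.

\emph{(c)} The function $v'$ solves an equation of the above type with $\omega_0=v'$ and no source. For $k\ge2$, the function $v^{(k)}$ solves one with $\omega_0=(k+1)v'$ and a source that is a polynomial in lower derivatives. Since $v'\le C$ by (a), the bound \eqref{MP} applies inductively.

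Finally, the difference of two solutions $v,\tilde v$ solves such an equation with $k=1$, $\omega_0=\tilde v'$ and zero data. It vanishes by \eqref{MP}, which proves uniqueness.

\end{document}
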